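\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Defi}[Theo]{Definition}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bb}{\mathsf{b}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Rapid mixing of METTS in 1D]{Rapid mixing of minimally entangled\\ typical thermal states in 1D}
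\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum Spin Chain, METTS, Markov Chain, Mixing Time, Imaginary Time Evolution}
\subjclass[2020]{82B10, 82B20, 60J05, 65C40}

\begin{document}

\begin{abstract}
White's algorithm of minimally entangled typical thermal states (METTS) is a standard method for computing thermal averages in quantum spin chains. Its efficiency rests on a numerical observation made in 2009: the underlying Markov chain equilibrates after a few steps, even for long chains. We prove a bound of this kind for every finite range Hamiltonian in 1D at every positive temperature, both for random and for alternating measurement bases. The autocorrelation time is bounded independently of the length $n$, and so is the warm-up time of a local observable from an arbitrary initial product state. The whole chain mixes in $O(\log^4 n)$ steps, which is optimal up to the exponent. We also show that every METTS has exponential decay of correlations, and that the algorithm can be run in time $n^{1+o(1)}$.
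\end{abstract}

\maketitle

\section{Introduction}

The METTS algorithm \cite{White09,StWh10} samples a Gibbs state by repeating two operations. A product state is evolved in imaginary time up to $\beta/2$, and the result is measured site by site to produce the next product state. Only pure states are stored, which makes the method cheaper than purification at low temperatures. It has been applied to spin chains and to Hubbard cylinders \cite{Wietek21}, and it has a version for quantum computers \cite{Motta20}.

That the Gibbs state is stationary is a short computation. The speed at which it is approached is a different matter. White \cite{White09}, measuring along random axes, observed equilibration of a Heisenberg chain within five to ten steps, and identified this short autocorrelation time as the key to the method. With a fixed basis the chain can be very slow or reducible, and several remedies have been compared numerically \cite{StWh10,BiBa17,GoDa20}. We know of no rigorous bound, polynomial in the system size, on the mixing or autocorrelation time for general spin chains.

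Rigorous results exist for the cost of a single step, since $e^{-\beta H/2}$ is well approximated by matrix product operators \cite{KAA21}; see also \cite{KTWY23}, and \cite{BCP26} for a different decomposition of the Gibbs state into matrix product states. They also exist for Lindbladian samplers. Bergamaschi and Chen \cite{BeCh25} obtained a uniform spectral gap for these in 1D, and rapid mixing and logarithmic Sobolev inequalities followed \cite{Kim26,ChDi26,CPS26,GGW26,CDL26}. Those dynamics are generated by sums of quasi-local updates. A METTS step is instead a simultaneous measurement of all sites, and its transition probabilities are squared amplitudes which may vanish. Those results therefore do not apply to it.

In this article we prove that METTS mixes rapidly in 1D at every positive temperature. The statement is given in Section \ref{sec:chain} (Theorem \ref{Theo:main}). In Section \ref{sec:product} we use Araki's expansionals \cite{Araki69,PGPH} to study the imaginary time evolution of an arbitrary product state. We obtain in particular that its correlations decay exponentially (Corollary \ref{Coro:clustering}), a property that is taken as a hypothesis in \cite{Motta20}. Section \ref{sec:smoothing} contains the main new estimate, a bound on the derivatives of all orders after one step (Theorem \ref{Theo:smoothing}). It gives the spectral gap at once. Combined with an approximation theorem by few-body operators, it gives the mixing time in Section \ref{sec:mixing}. Local observables are treated in Section \ref{sec:local}.

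\subsection{Notation and terminology}

Intervals are intervals of integers, intersected with the chain $[1,n]$, and $\Lambda(c,s)=[c-s,c+s]$. Given finite-dimensional Hilbert spaces $\cH_i$, we write $\cH_X=\otimes_{i\in X}\cH_i$, and $\cA_X$ for the operators supported in $X$. A norm without subscript is the norm of a vector or the operator norm. If $\psi\in\cH_X$ is a unit vector, $\langle\psi|Q|\psi\rangle$ is the partial expectation of $Q$, an operator on the remaining factors.

For single-site operators $b_i$ we put $b_S=\prod_{i\in S}b_i$. The positive constants $C,\mu,\gamma$ may change from line to line. They never depend on $n$ or on the particular Hamiltonian.

\section{The METTS Markov chain}\label{sec:chain}

Let us consider $n$ spins of dimension $d$, an inverse temperature $\beta\ge0$ and
\[
H=\sum_{i=1}^{n-1}h_{i,i+1}\,,\qquad h_{i,i+1}=h_{i,i+1}^*\,,\quad\|h_{i,i+1}\|\le1\,,\qquad \rho=\frac{e^{-\beta H}}{\Tr e^{-\beta H}}\,.
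\]
Translation invariance is not assumed. The METTS associated with a product unit vector $x=x_1\otimes\dots\otimes x_n$ is $\phi_x=\rho^{1/2}x/\|\rho^{1/2}x\|$.

A \emph{collapse scheme} is a family of independent random orthonormal bases $\bb_{t,i}$ of $\mathbb{C}^d$, indexed by times $t\ge0$ and sites $i$. Deterministic bases are allowed. Let $\bb_t$ be the resulting product basis. Starting from any product unit vector $X_0$, the algorithm obtains $X_t$ by measuring $\phi_{X_{t-1}}$ in the basis $\bb_t$. In terms of the product measure $m_t=\EE\sum_{y\in\bb_t}\delta_y$, the transition kernels and equilibrium measures are
\[
P_t(x,dy)=|\langle y,\phi_x\rangle|^2\,m_t(dy)\,,\qquad \pi_t(dy)=\langle y,\rho y\rangle\,m_t(dy)\,.
\]
From $\int|y\rangle\langle y|\,dm_t=\one$ we get $\int|\phi_y\rangle\langle\phi_y|\,d\pi_t=\rho$, and hence $\pi_{t-1}P_t=\pi_t$.

Some condition on the bases is needed even when $H=0$. Endow $M_d(\mathbb{C})$ with the normalized Hilbert--Schmidt product. Let $q$ be the orthogonal projection onto the traceless matrices, and $p_{t,i}\le q$ the one onto the matrices with zero diagonal in the basis $\bb_{t,i}$.

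\begin{Defi}
Given $0<\delta\le1$, a collapse scheme is \emph{$\delta$-admissible} if one of the following holds:
\begin{enumerate}
\item[(A)] the bases are deterministic and $p_{t,i}+p_{t+1,i}\ge\delta q$ for all $t,i$;
\item[(R)] $\EE\,p_{t,i}\ge\delta q$ for all $t,i$.
\end{enumerate}
\end{Defi}

Alternating between two bases satisfies (A) for some $\delta>0$ exactly when the only matrices diagonal in both are the scalars. This includes the eigenbases of $S^z$ and $S^x$ for any spin, and mutually unbiased bases, for which $\delta=1$. Haar random bases satisfy (R) with $\delta=d/(d+1)$. For $d=2$ this is White's original scheme.

\begin{Theo}\label{Theo:main}
There are $C,\gamma>0$, depending only on $\beta$, $d$ and $\delta$, such that the following holds for every $n$, every $H$ as above, every $\delta$-admissible scheme and every initial product state $X_0$.
\begin{enumerate}\itemsep0.5em
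\item[(i)] If $f\in L^2(\pi_{t+1})$ has mean zero, then
\[ \|P_{t+1}f\|_{L^2(\pi_t)}\le e^{-\gamma}\,\|f\|_{L^2(\pi_{t+1})}\,. \]
\item[(ii)] The law $\nu_t$ of $X_t$ satisfies
\[ \Big\|\frac{d\nu_t}{d\pi_t}-1\Big\|_{L^2(\pi_t)}\le e^{-\gamma t}\qquad\text{for all }t\ge C\log^4(n+2)\,. \]
\item[(iii)] If the observable $A$ is supported in an interval of $\ell$ sites, then for all $t\ge0$
\[ \big|\EE\langle\phi_{X_t},A\phi_{X_t}\rangle-\Tr(\rho A)\big|\le\|A\|\,\exp\big(C\log^4(\ell+2)-\gamma t\big)\,. \]
\end{enumerate}
\end{Theo}

The proof uses only an upper bound on the local dimensions, and admissibility is preserved under tensor products of bases. By grouping sites, the theorem therefore covers all finite range interactions, as well as rings, ladders and cylinders of fixed width.

\begin{Coro}\label{Coro:cost}
With $A$ as in \emph{(iii)}, and without discarding any sample,
\[
\EE\,\Big|\frac1M\sum_{t=1}^M\langle\phi_{X_t},A\phi_{X_t}\rangle-\Tr(\rho A)\Big|^2\le\frac{C\log^4(\ell+2)}{M}\,\|A\|^2\,.
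\]
Moreover, the algorithm produces a product state within total variation distance $\epsilon$ of equilibrium, and a matrix product state $\epsilon$-close to its METTS, using $n\,(n/\epsilon)^{o(1)}$ arithmetic operations and single-site random draws.
\end{Coro}

\subsection{Idea of the proof. Notation}

We work with the KMS inner product
\[ \langle v,w\rangle_\rho=\Tr(v^*\rho^{1/2}w\rho^{1/2}) \]
on operators, and with the two maps
\[
\cJ_tf=\int f(y)\,|y\rangle\langle y|\,m_t(dy)\,,\qquad \cM v(x)=\langle\phi_x,v\phi_x\rangle\,.
\]
Then $P_t=\cM\cJ_t$ and $\langle\cJ_tf,v\rangle_\rho=\langle f,\cM v\rangle_{L^2(\pi_t)}$. Note that $\cJ_tf=\EE F_{\bb_t}$, where $F_\bb=\sum_{y\in\bb}f(y)|y\rangle\langle y|$. By the Cauchy--Schwarz inequality,
\[
\|F_\bb\|_\rho^2=\sum_{x,y\in\bb}\overline{f(x)}f(y)\,|\langle x,\rho^{1/2}y\rangle|^2\le\sum_{y\in\bb}|f(y)|^2\langle y,\rho y\rangle\,.
\]
Averaging and passing to adjoints, we obtain
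\begin{equation}\label{equa:contractions}
\|\cJ_tf\|_\rho^2\le\EE\|F_{\bb_t}\|_\rho^2\le\|f\|_{L^2(\pi_t)}^2\,,\qquad\|\cM v\|_{L^2(\pi_t)}\le\|v\|_\rho\,.
\end{equation}
Clearly also $\|\cM v\|_\infty\le\|v\|$. We regard $q_i$, the map $q$ acting on site $i$, as a derivative, and define for $\lambda>0$
\[
\|v\|_{\rho,\lambda}^2=\sum_{S\subset[1,n]}\lambda^{|S|}\,\|q_Sv\|_\rho^2\,.
\]
The argument has four stages.
\begin{enumerate}\itemsep0.4em
\item[(1)] A transfer operator argument gives locality of $x\mapsto\phi_x$ and a Poincar\'e inequality for $\|\cdot\|_\rho$.
\item[(2)] One step is smoothing: $P_{t+1}f=\cM v$ for some $v$ with $\|v\|_{\rho,\lambda}\le\|f\|_2$, where $\lambda$ does not depend on $n$. The terms with $|S|\le1$ give (i).
\item[(3)] The higher terms show that $v$ is very close to a sum of few-body operators. Such a sum has a moderate operator norm, and this gives (ii).
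\item[(4)] A local observable at time $t$ only sees a window of length $O(t)$. Applying (ii) to that window gives (iii).
\end{enumerate}

\section{Imaginary time evolution of product states}\label{sec:product}

In this section the spaces $\cH_i$ are arbitrary, $k_{i,i+1}$ are self-adjoint nearest neighbour terms of norm at most $\Omega$, and $\omega=\otimes_i\omega_i$ is a product unit vector. The constants depend only on $\Omega$. We write
\[
W_X=\exp\Big(-\sum_{\{i,i+1\}\subset X}k_{i,i+1}\Big)\,,\qquad \psi_X=\frac{W_X\omega_X}{\|W_X\omega_X\|}\,,
\]
and omit the subscript when $X=[1,n]$. For $k_{i,i+1}=\frac\beta2h_{i,i+1}$ and $\omega=x$ we have $\psi=\phi_x$.

\subsection{Expansionals}

The only external result that we need is the following estimate of Araki \cite{Araki69}. It is the nearest neighbour case of \cite[Theorem 3.1]{PGPH}, whose constants do not involve the local dimension.

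\begin{Theo}\label{Theo:Araki}
There are $\cG\ge1$ and a non-increasing sequence $(\varepsilon_r)_{r\ge0}$, decaying faster than any exponential and depending only on $\Omega$, with the following property. For every interval $I=[a,b]$ and $a\le j<b$, the expansional $E_{I,j}=W_IW_{[a,j]}^{-1}W_{(j,b]}^{-1}$ satisfies
\[
\|E_{I,j}^{\pm1}\|\le\cG\,,\qquad\big\|E_{I,j}^{\pm1}-E_{I\cap(j-r,j+r],\,j}^{\pm1}\big\|\le\varepsilon_r\qquad(r\ge1)\,.
\]
\end{Theo}

We call the second operator the \emph{$r$-truncation} of $E_{I,j}$, and put $E_{I,j}=\one$ if one side of the cut is empty. Let us list three consequences.

First, if $W'$ is obtained from $W$ by deleting $p$ terms, then for all vectors $v$
\begin{equation}\label{equa:cut}
\cG^{-p}\,\|W'v\|\le\|Wv\|\le\cG^p\,\|W'v\|\,.
\end{equation}

Second, for $I=[a,b]$ we have $W=E_IW_IW_{I^c}$ with $E_I=E_{[1,n],a-1}E_{[a,n],b}$. In particular, if $b_i$ acts on site $i$, then $\hat b_i:=Wb_iW^{-1}$ equals $E_{\{i\}}b_iE_{\{i\}}^{-1}$. Hence
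\begin{equation}\label{equa:hat}
\|\hat b_i\|\le C\|b_i\|\,,\qquad\dist(\hat b_i,\cA_{\Lambda(i,r)})\le C\varepsilon_r\|b_i\|\,.
\end{equation}

Third, let $\Pi_X$ be the orthogonal projection onto $\cR_X=W(\omega_X\otimes\cH_{X^c})$. For an interval $I$, the space $\cR_I$ is the range of the map $Vu=E_I(\psi_I\otimes u)$, so $\Pi_I=V(V^*V)^{-1}V^*$ with $V^*V\ge\cG^{-4}$. Truncating $E_I$ shows that
\begin{equation}\label{equa:PiLocal}
\|\Pi_I-\Pi_I^{(r)}\|\le C\varepsilon_r\,.
\end{equation}
Here $\Pi_I^{(r)}$ is a projection supported in the $r$-neighbourhood of $I$, and it depends only on the terms and the vectors $\omega_i$ in that neighbourhood.

The next approximation is of a standard type, compare \cite{KAA21}. We include it because we need a relative error.

\begin{Prop}\label{Prop:circuit}
For every $r\ge1$ there is a depth two circuit $\widetilde W$ of invertible gates, each on at most $2r$ consecutive sites, with $\|\widetilde WW^{-1}-\one\|\le\exp(n\cG^3\varepsilon_r)-1$.
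\end{Prop}

\begin{proof}
Put $j_l=2rl$ and $E_l=E_{(j_{l-1},n],\,j_l}$. Cutting from left to right gives $W=E_1E_2\cdots E_m\bigotimes_lW_{(j_{l-1},j_l]}$ with $m\le n$. Replace $E_1,E_2,\dots$ in this order by their $r$-truncations $\widetilde E_l$, which have disjoint supports. Since $E_l$ commutes with $\widetilde E_1,\dots,\widetilde E_{l-2}$, the $l$-th replacement multiplies the operator on the left by $\widetilde E_{l-1}\widetilde E_lE_l^{-1}\widetilde E_{l-1}^{-1}$, where $\widetilde E_0=\one$. This factor is within $\cG^3\varepsilon_r$ of $\one$.
\end{proof}

\subsection{Decay of correlations}

The following proof adapts the transfer operator method of \cite{Araki69,Matsui01} and \cite[Section 4]{PGPH}. The trace is replaced by a pure product state, there is no translation invariance, and we allow an auxiliary system.

\begin{Theo}\label{Theo:indistinguishable}
Let $\cB$ be any matrix algebra, $1\le i\le j\le n$ and $Q\in\cB\otimes\cA_{[1,i]}$. Then there is $z\in\cB$ such that
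\[ \|\Pi_{[1,j]}(Q-z)\Pi_{[1,j]}\|\le Ce^{-\mu(j-i)}\,\|Q\|\,. \]
\end{Theo}

\begin{proof}
We may assume $Q=Q^*$ and $\|Q\|\le1$. Write $\Pi_j=\Pi_{[1,j]}$, and let $z_j=z_j^*$ attain the minimum $o_j$ of $\|\Pi_j(Q-z)\Pi_j\|$. Then $o_j\le1$ is non-increasing in $j$, $\|z_j\|\le2$, and $\|z_j-z_k\|\le2o_j$ for $k\ge j$.

\medskip\noindent\textbf{Step I}: \emph{Transfer maps.} For $j<k$ define $V_{j,k}:\cH_{(k,n]}\to\cH_{(j,n]}$ and a completely positive map $\cL_{j,k}$, acting trivially on $\cB$, by
\[
V_{j,k}u=E_{(j,n],k}(\psi_{(j,k]}\otimes u)\,,\qquad\cL_{j,k}(Y)=V_{j,k}^*YV_{j,k}\,.
\]
Put $\cL_k=\cL_{0,k}$ and $h_k=\cL_k(\one)$, so that $\cG^{-2}\le h_k\le\cG^2$. We have
\[ V_{j,k}W_{(k,n]}u=\frac{W_{(j,n]}(\omega_{(j,k]}\otimes u)}{\|W_{(j,k]}\omega_{(j,k]}\|}\,. \]
Thus $V_{0,k}$ has range $\cR_{[1,k]}$, and $\cL_k(Y)\ge0$ is equivalent to $\Pi_kY\Pi_k\ge0$. The same formula and \eqref{equa:cut} give $\cL_k=\vartheta\,\cL_{j,k}\circ\cL_j$ for a scalar $\vartheta\in[\cG^{-2},\cG^2]$.

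\medskip\noindent\textbf{Step II}: \emph{Tails.} Let $Y_j=\cL_j(Q-z_j)$, which has norm at most $\cG^2o_j$. Let $\tau_j(s)$ be its distance to $\cB\otimes\cA_{(j,j+s]}$. Since
\[ Y_k=\vartheta\,\cL_{j,k}(Y_j)+(z_j-z_k)\otimes h_k\,, \]
taking $s$-truncations of the expansionals yields
\[
\tau_k(s)\le C\tau_j(k-j+s)+C\varepsilon_so_j\,,\qquad\tau_i(s)\le C\varepsilon_s\,.
\]
Fix $r\ge1$ and put $u_m=o_{i+mr}$ for $m\ge0$, and $u_{-1}=1$. Iterating with steps of length $r$,
\begin{equation}\label{equa:tails}
\tau_{i+mr}(r)\le\sum_{p=1}^{m+1}C^p\varepsilon_{pr}\,u_{m-p}\,.
\end{equation}

\noindent\textbf{Step III}: \emph{For $k=j+2r$ we have}
\begin{equation}\label{equa:Doeblin}
o_k\le(1-\cG^{-8})\,o_j+C\big(\tau_j(r)+\varepsilon_ro_j\big)\,.
\end{equation}
Choose a self-adjoint $Y'\in\cB\otimes\cA_{(j,j+r]}$ at distance $\tau_j(r)$ from $Y_j$. By truncation, choose $h'\in\cA_{(j,j+r]}$ with $h'\ge\cG^{-2}$ and $\|h_j-h'\|\le C\varepsilon_r$. Put $\eta=\tau_j(r)+C\varepsilon_ro_j$. Since $o_jh_j\pm Y_j\ge0$, the operators
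\[ R_\pm=o_jh'\pm Y'+\eta \]
are positive. They have norm at most $Co_j$ and lie within $2\eta$ of $o_jh_j\pm Y_j$.

The $r$-truncation $\widetilde E$ of $E_{(j,n],k}$ commutes with $R_\pm$, whence $\widetilde E^*R_\pm\widetilde E\ge\cG^{-2}R_\pm$. The expectation of $R_\pm$ in $\psi_{(j,k]}$ is a positive element $\theta o_j\pm y+\eta$ of $\cB$, where $\theta\ge\cG^{-2}$ is a scalar and $y=y^*$. Using $\vartheta\ge\cG^{-2}$ and $\cG^{-2}h_k\le\one\le\cG^2h_k$, we get
\[
\cL_k\big(o_j\pm(Q-z_j)\big)\ge\cG^{-6}(\theta o_j\pm y+\eta)\otimes h_k-C\eta\,h_k\,.
\]
By Step I, this implies
\[
\Pi_k\Big[(1-\cG^{-6}\theta)o_j+C\eta\pm(Q-z_j-\cG^{-6}y)\Big]\Pi_k\ge0\,,
\]
and \eqref{equa:Doeblin} follows.

\medskip\noindent\textbf{Step IV}: Combining \eqref{equa:tails} and \eqref{equa:Doeblin},
\[
u_{m+2}\le(1-\cG^{-8}+C\varepsilon_r)\,u_m+\sum_{p=1}^{m+1}C^{p+1}\varepsilon_{pr}\,u_{m-p}\,.
\]
Take $0<\zeta<1$ with $\zeta^2>1-\cG^{-8}$, and then $r$ so large that
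\[ 1-\cG^{-8}+C\varepsilon_r+\sum_{p\ge1}C^{p+1}\varepsilon_{pr}\zeta^{-p}\le\zeta^2\,. \]
Induction gives $u_m\le\zeta^{m-1}$, and monotonicity of $o_j$ finishes the proof.
\end{proof}

\begin{Coro}\label{Coro:clustering}
For matrix algebras $\cB,\cB'$ and operators $Q\in\cB\otimes\cA_{[1,i]}$, $Q'\in\cA_{(i+r,n]}\otimes\cB'$,
\[
\big\|\langle\psi|QQ'|\psi\rangle-\langle\psi|Q|\psi\rangle\otimes\langle\psi|Q'|\psi\rangle\big\|\le Ce^{-\mu r}\,\|Q\|\,\|Q'\|\,.
\]
In particular, every METTS has exponential decay of correlations.
\end{Coro}

\begin{proof}
Let $\Pi=\Pi_{[1,i+\lfloor r/2\rfloor]}$. It fixes $\psi$, and by \eqref{equa:PiLocal} it commutes with $Q'$ up to $Ce^{-\mu r}\|Q'\|$. Up to the stated error, $\langle\psi|QQ'|\psi\rangle$ therefore equals $\langle\psi|\Pi Q\Pi\,Q'|\psi\rangle$, and hence $z\otimes\langle\psi|Q'|\psi\rangle$. The case $Q'=\one$ shows that $z$ is close to $\langle\psi|Q|\psi\rangle$.
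\end{proof}

\begin{Coro}\label{Coro:locality}
Let $\psi,\psi'$ be associated with two choices of the terms and of the product vector. Then $|\langle\psi,Q\psi\rangle-\langle\psi',Q\psi'\rangle|\le Ce^{-\mu r}\|Q\|$ in each of the following cases:
\begin{enumerate}
\item[(i)] $Q\in\cA_{\Lambda(c,s)}$, and the two choices agree inside $\Lambda(c,s+r)$;
\item[(ii)] the terms agree, the product vectors differ only at the site $c$, and $Q$ is supported at distance at least $r$ from $c$.
\end{enumerate}
\end{Coro}

\begin{proof}
We may assume $r\ge6$. Fold the chain at $c$ by merging the sites $c\pm l$, which at most doubles $\Omega$. Order the new sites outwards in case (i) and inwards in case (ii). In both cases $Q\in\cA_{[1,i]}$ for some $i$, and the two choices agree on $[1,i+r-1]$. Let $j=i+\lfloor r/3\rfloor$. By \eqref{equa:PiLocal} the two projections $\Pi_{[1,j]}$ and $\Pi'_{[1,j]}$ differ by at most $Ce^{-\mu r}$. So both expectations are close to the scalar $z$ of Theorem \ref{Theo:indistinguishable}.
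\end{proof}

\subsection{A Poincar\'e inequality}

\begin{Lemm}\label{Lemm:gluing}
If $a\le b\le c\le e$, then $\|\Pi_{[a,c]}\Pi_{[b,e]}-\Pi_{[a,e]}\|\le Ce^{-\mu(c-b)}$.
\end{Lemm}

\begin{proof}
Put $I=[b,c]$, which we may assume to have at least three sites. The three ranges lie in $\cR_I$. Parametrize this space by $u\mapsto E_I(\psi_I\otimes u)$ with $u\in\cH_{[1,b)}\otimes\cH_{(c,n]}$. The inner product is then given by the operator $\Gamma=\langle\psi_I|E_I^*E_I|\psi_I\rangle$.

Replace the two factors of $E_I$ by their $\lfloor|I|/3\rfloor$-truncations, and apply Corollary \ref{Coro:clustering} to the chain $I$ with $\cB=\cA_{[1,b)}$ and $\cB'=\cA_{(c,n]}$. This gives
\[ \|\Gamma-\Gamma_-\otimes\Gamma_+\|\le Ce^{-\mu|I|}\,,\qquad\cG^{-2}\le\Gamma_\pm\le\cG^2\,. \]
In these coordinates the three ranges have the form $\mathcal S\otimes\cH_{(c,n]}$, $\cH_{[1,b)}\otimes\mathcal S'$ and $\mathcal S\otimes\mathcal S'$. For the inner product $\Gamma_-\otimes\Gamma_+$, the third projection is exactly the product of the other two. Finally, the $\Gamma$-orthogonal projection onto the range of an isometry $\iota$ is $\iota(\iota^*\Gamma\iota)^{-1}\iota^*\Gamma$, which is Lipschitz in $\Gamma$ when $\cG^{-4}\le\Gamma\le\cG^4$.
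\end{proof}

Let $q_i=\one-|\omega_i\rangle\langle\omega_i|$. The next result follows by the martingale method \cite{LuYau93,Nacht96}. For the KMS norm, $X=[1,n]$ and $d$ a power of two, it is due to Bergamaschi and Chen \cite{BeCh25}.

\begin{Theo}\label{Theo:Poincare}
If $X$ is a union of $p$ intervals, then for every vector $\xi$
\[ \|(\one-\Pi_X)\xi\|^2\le C^p\sum_{i\in X}\|\hat q_i\xi\|^2\,. \]
\end{Theo}

\begin{proof}
Let $\kappa(\ell)$ be the best constant when $X$ is the whole chain, among all chains with at most $\ell$ sites. Thus $\kappa(1)\le1$. Suppose that $X$ is a disjoint union of $p$ intervals of at most $\ell$ sites. After deleting the at most $2p$ terms that cross their ends, the projections of the intervals commute and their inequalities can be added. Writing $\xi=Wv$ and applying \eqref{equa:cut} to both sides,
\begin{equation}\label{equa:apriori}
\|(\one-\Pi_X)\xi\|^2\le\cG^{8p}\,\kappa(\ell)\sum_{i\in X}\|\hat q_i\xi\|^2\,.
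\end{equation}
It remains to show that $\kappa$ is bounded. The case $p=2$ gives $\kappa(2\ell)\le\cG^{16}\kappa(\ell)$, so $\kappa(\ell)\le C\ell^C$.

Let $D_j=\Pi_{[1,j-1]}-\Pi_{[1,j]}$ and $I_m=(j-m,j]$. Then $D_j\Pi_{I_j}=0$, and $\|D_j\Pi_{I_m}\|\le Ce^{-\mu m}$ by Lemma \ref{Lemm:gluing}. Since $\Pi_{I_0}=\one$, we can telescope
\[ D_j=\sum_{m=0}^{j-1}D_j\Pi_{I_m}(\one-\Pi_{I_{m+1}})\,. \]
The Cauchy--Schwarz inequality and \eqref{equa:apriori} now yield
\[
\|D_j\xi\|^2\le C\sum_{m=0}^{j-1}e^{-\mu m}(m+1)^C\sum_{i\in I_{m+1}}\|\hat q_i\xi\|^2\,.
\]
The $D_j$ are mutually orthogonal projections with sum $\one-\Pi_{[1,n]}$. Summing over $j$ proves the claim.
\end{proof}

\section{Smoothing and spectral gap}\label{sec:smoothing}

In this section and the next, we apply the previous results to a doubled chain. We take $\cH_i=M_d(\mathbb{C})$ with the normalized Hilbert--Schmidt product, $\omega_i=\one$, and $k_{i,i+1}(v)=\frac\beta4(h_{i,i+1}v+vh_{i,i+1})$. Then
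\[ Wv=e^{-\beta H/4}ve^{-\beta H/4}\,,\qquad\|v\|_\rho=\|Wv\|/\|W\one\|\,, \]
and the two meanings of $q_i$ coincide. By \eqref{equa:hat}, single-site maps are bounded for $\|\cdot\|_\rho$ uniformly in $n$. From now on constants may depend on $\beta,d,\delta$.

\begin{Theo}\label{Theo:smoothing}
There is $\lambda=\lambda(\beta,d,\delta)\in(0,1]$ such that for every $f\in L^2(\pi_{t+1})$ there is an operator $v$ with
\[ P_{t+1}f=\cM v\quad\pi_t\text{-almost everywhere}\,,\qquad\|v\|_{\rho,\lambda}\le\|f\|_{L^2(\pi_{t+1})}\,. \]
\end{Theo}

\begin{proof}[Proof in case \emph{(R)}]
We take $v=\cJ_{t+1}f$ and write $p_i=p_{t+1,i}$. Let $G$ be an operator valued function of the basis $\bb_{t+1,i}$ with $p_iG=0$, and put $\bar G=\EE G$. Then
\[ (\EE p_i)\,\bar G=\EE\big[p_i(\bar G-G)\big]\,. \]
By (R), $q_i=a_i\,\EE p_i$ for a single-site map $a_i$ of norm at most $1/\delta$. So \eqref{equa:hat} gives $\|q_i\bar G\|_\rho^2\le C\,\EE\|G-\bar G\|_\rho^2$. For $\lambda\le1/C$ it follows that
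\begin{equation}\label{equa:onesite}
\|\bar G\|_\rho^2+\lambda\|q_i\bar G\|_\rho^2\le\EE\|G\|_\rho^2\,.
\end{equation}
The operator $F_{\bb_{t+1}}$ is annihilated by $p_i$. This remains true after averaging over the bases at other sites, or applying $q_j$ with $j\ne i$. We can therefore use \eqref{equa:onesite} successively for $i=1,\dots,n$, which gives $\|v\|_{\rho,\lambda}^2\le\EE\|F_{\bb_{t+1}}\|_\rho^2$. We conclude by \eqref{equa:contractions}.
\end{proof}

In case (A) there is no averaging to exploit. Instead we dissipate, for a short time, the part of $\cJ_{t+1}f$ that $\cM$ does not see. The argument is a continuous time relative of the detectability lemma \cite{AALV09}, with time dependent weights as in hypocoercivity \cite{Villani09}.

\begin{proof}[Proof in case \emph{(A)}]
Write $p_i=p_{t,i}$ and $p_i'=p_{t+1,i}$. Let $\xi_s$ solve
\[ \dot\xi_s=-\sum_j\hat p_j^{\,*}\hat p_j\,\xi_s\,,\qquad\xi_0=W\cJ_{t+1}f\,. \]
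The difference $\xi_s-\xi_0$ is orthogonal to $\bigcap_j\ker\hat p_j$, which contains $W|x\rangle\langle x|$ for every $x\in\bb_t$. Hence $v=W^{-1}\xi_s$ satisfies $\cM v=P_{t+1}f$ on $\bb_t$, for every $s$. Note also that $\hat p_i'\xi_0=0$ for all $i$.

\medskip\noindent\textbf{Step I}: \emph{A weighted norm.} A \emph{word} $\sigma$ is a choice of a set of sites and of one letter, $p_i$ or $p_i'$, at each of them. Let $\hat b_\sigma$ be the product of its letters conjugated by $W$. These factors commute with each other. Given $\alpha,\alpha'\in[0,1]$, let $w_\sigma$ be the product of a factor $\alpha$ for each letter $p_i$ and a factor $\alpha'$ for each letter $p_i'$. We write $j\notin\sigma$ if $\sigma$ has no letter at $j$, and put
\[
\Phi=\sum_\sigma w_\sigma\|\hat b_\sigma\xi\|^2\,,\qquad\cD_j=\sum_{\sigma\not\ni j}w_\sigma\|\hat p_j\hat b_\sigma\xi\|^2\,,\qquad\cD_j'=\sum_{\sigma\not\ni j}w_\sigma\|\hat p_j'\hat b_\sigma\xi\|^2\,.
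\]
Then $\partial_\alpha\Phi=\cD:=\sum_j\cD_j$ and $\partial_{\alpha'}\Phi=\cD':=\sum_j\cD_j'$.

\medskip\noindent\textbf{Step II}: \emph{There is $C_0\ge1$ such that, along the flow and for fixed weights,}
\begin{equation}\label{equa:flow}
\dot\Phi\le-2\cD+C_0\big(\alpha\cD+\sqrt{\cD\cD'}\,\big)\,.
\end{equation}
For a word $\tau$, define $R_{j,\tau}$ as follows. Start from $\hat p_j^{\,*}$ and take its iterated commutator with the conjugated letters of $\tau$ at the sites other than $j$. If $\tau$ has a letter at $j$, multiply on the left by its conjugate. By the Leibniz rule,
\[
\hat b_\sigma\,\hat p_j^{\,*}\hat p_j=\sum_{\sigma=\tau\sqcup\upsilon,\ j\notin\upsilon}R_{j,\tau}\,\hat p_j\,\hat b_\upsilon\,.
\]
We insert this in $\dot\Phi=-2\operatorname{Re}\sum_{j,\sigma}w_\sigma\langle\hat b_\sigma\xi,\hat b_\sigma\hat p_j^{\,*}\hat p_j\xi\rangle$. The terms with $\tau=\emptyset$ add up to $-2\cD$.

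Suppose $\tau\ne\emptyset$, and let $\varrho$ be the largest distance from $j$ to a site of $\tau$. The commutators can be taken in any order, so we take the farthest one first. Then \eqref{equa:hat} gives $\|R_{j,\tau}\|\le C^{|\tau|}\varepsilon_{\lfloor\varrho/3\rfloor}$, where we may assume $\varepsilon_0\ge1$. If the leftmost letter of $\tau$ is $p_i$, then $w_\tau\le\alpha$ and $\|\hat b_\tau\hat b_\upsilon\xi\|\le C^{|\tau|}\|\hat p_i\hat b_\upsilon\xi\|$. Summing over $\upsilon$ by Cauchy--Schwarz, the pair $(j,\tau)$ contributes at most
\[ C^{|\tau|}\,\varepsilon_{\lfloor\varrho/3\rfloor}\,\alpha\sqrt{\cD_i\cD_j}\,. \]
If the leftmost letter is $p_i'$, the same bound holds with $\sqrt{\cD_i'\cD_j}$ in place of $\alpha\sqrt{\cD_i\cD_j}$.

For given $j$ and $\varrho$ there are at most $3^{2\varrho+1}$ words, each with $|\tau|\le2\varrho+1$. The total contribution is thus at most
\[
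\sum_{i,j}g(i-j)\big(\alpha\sqrt{\cD_i}+\sqrt{\cD_i'}\,\big)\sqrt{\cD_j}\,,\qquad g(m)=\sum_{\varrho\ge|m|}C^{2\varrho+1}\varepsilon_{\lfloor\varrho/3\rfloor}\,.
\]
The function $g$ is summable, and Young's inequality gives \eqref{equa:flow}.

\medskip\noindent\textbf{Step III}: Let now $\alpha=s$ and $\alpha'=1-C_0^2s$, for $0\le s\le s_0:=1/(2C_0^2)$. Using $C_0\sqrt{\cD\cD'}\le\frac12\cD+\frac12C_0^2\cD'$, the total derivative satisfies
\[
\frac{d\Phi}{ds}\le\Big(1-2+C_0s+\frac12\Big)\cD-\frac{C_0^2}{2}\,\cD'\le0\,.
\]
At $s=0$ only the empty word contributes, because $\alpha=0$ and $\hat p_i'\xi_0=0$. At $s=s_0$ both weights are at least $s_0$. Therefore
\[ \sum_\sigma s_0^{|\sigma|}\,\|\hat b_\sigma\xi_{s_0}\|^2\le\|\xi_0\|^2\,. \]
By (A), $q_i=a_i(p_i+p_i')$ for a single-site map $a_i$ of norm at most $1/\delta$. So $\|\hat q_S\xi\|^2\le C^{|S|}\sum_\sigma\|\hat b_\sigma\xi\|^2$, where $\sigma$ runs over the $2^{|S|}$ words with set of sites $S$. With $\lambda=s_0/C$ and $v=W^{-1}\xi_{s_0}$ we obtain $\|v\|_{\rho,\lambda}\le\|\cJ_{t+1}f\|_\rho$, and we conclude by \eqref{equa:contractions}.
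\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:main}.(i)]
Let $v$ be given by Theorem \ref{Theo:smoothing}. Then $\langle\one,v\rangle_\rho=\pi_t(\cM v)=\pi_{t+1}(f)=0$, so Theorem \ref{Theo:Poincare} gives $\|v\|_\rho^2\le C\sum_i\|q_iv\|_\rho^2$. Hence
\[ (1+\lambda/C)\,\|P_{t+1}f\|_2^2\le(1+\lambda/C)\,\|v\|_\rho^2\le\|v\|_{\rho,\lambda}^2\le\|f\|_2^2\,.\qedhere \]
\end{proof}

\section{Few-body approximation and mixing time}\label{sec:mixing}

The density of $\nu_1$ can be exponentially large in $n$, so the gap alone gives a mixing time $O(n)$. To do better we use the derivatives of higher order. Let $\cV_s$ be the span of the operators supported on at most $s$ sites, not necessarily adjacent. Throughout this section $N=n+N_0$, where $N_0$ is a sufficiently large constant.

\begin{Lemm}\label{Lemm:Nikolskii}
For $s\ge1$, every $v\in\cV_s$ satisfies $\|v\|\le N^{Cs}\|v\|_\rho$.
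\end{Lemm}

\begin{proof}
Let $w$ be supported in $S$. Deleting the terms that meet $S$, \eqref{equa:cut} gives $\|w\|\le(\cG^4\sqrt d)^{|S|}\|w\|_\rho$. Now write $v=\sum_Sv_S$, where
\[ v_S=q_S\prod_{i\notin S}(\one-q_i)\,v=\sum_{T\supset S}(-1)^{|T\setminus S|}\,q_Tv \]
is supported in $S$. We have $q_Tv=0$ if $|T|>s$, and $\|q_Tv\|_\rho\le C^{|T|}\|v\|_\rho$ by \eqref{equa:hat}. There are at most $(2n+1)^s$ pairs $S\subset T$ with $|T|\le s$.
\end{proof}

For an interval $I$ and an operator $v$ on $I$, it is convenient to use the unnormalized norm
\[ |v|_I^2=\sum_{S\subset I}\lambda^{|S|}\,\|W_Iq_Sv\|^2\,. \]

\begin{Lemm}\label{Lemm:Jackson}
There is an integer $1\le s\le C\log^3N$ such that, for every interval $I$ and every operator $v$ on $I$,
\[ \dist(W_Iv,\,W_I\cV_s)\le N^{-3}\,|v|_I\,. \]
\end{Lemm}

\begin{proof}
Regard $I$ as the whole chain, relabelled so that it starts at $1$. Assume $|v|_I=1$ and put $\xi=W_Iv$. Let $p=\lceil8\log N\rceil$ and $k=2\Theta p$. The integers $\Theta$ and $L$ will be chosen below.

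Cover $I$ by the blocks $I_l=(2L(l-1),2Ll+L]\cap I$, $1\le l\le m$, with $m$ minimal. Consecutive blocks overlap in $L$ sites, and any other two are separated by at least $L$ sites. Write $\Pi_l=\Pi_{I_l}$ and $\Pi_l^\perp=\one-\Pi_l$. By Lemma \ref{Lemm:gluing}, \eqref{equa:hat} and \eqref{equa:PiLocal}, with $\eta=Ce^{-\mu L}\le1$,
\[
\|[\Pi_l,\Pi_{l'}]\|\le\eta\ \text{ for all }l,l'\,,\qquad\|[\Pi_l,\hat q_i]\|\le\eta\ \text{ if }i\in I_{l'}\text{ and }|l-l'|\ge2\,.
\]
Let us call a quantity \emph{negligible} if it is at most $N^{Ck}\eta$, with $C$ independent of $\Theta$ and $L$. For $X\subset[1,m]$ put $K_X=Z_m\cdots Z_1$, where $Z_l=\Pi_l^\perp$ for $l\in X$ and $Z_l=\Pi_l$ otherwise. Then $\sum_XK_X^*K_X=\one$ exactly. Our approximation is
\[ \xi'=\sum_{|X|<k}K_X\xi\,, \]
a sum of at most $N^k$ terms.

\medskip\noindent\textbf{Step I}: \emph{The distance from $\xi'$ to $W_I\cV_{3Lk}$ is negligible.} Fix $X$ with $|X|<k$. The set $U=\bigcup_{l\notin X}I_l$ is a union of at most $k$ intervals, and its complement has at most $3Lk$ sites. Thus $\cR_U\subset W_I\cV_{3Lk}$. If $i\in I_l$ with $l\notin X$, then $\hat q_i\Pi_l=0$ and $\|\Pi_l^\perp K_X\|\le m\eta$. So $\|\hat q_iK_X\xi\|\le Cm\eta$ for all $i\in U$, and Theorem \ref{Theo:Poincare} applies.

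\medskip\noindent\textbf{Step II}: \emph{Up to a negligible error, $\|\xi-\xi'\|^2$ equals $\Sigma:=\sum_{|X|\ge k}\|K_X\xi\|^2$.} Reordering the factors shows that $K_X^*K_{X'}$ is within $Cm^2\eta$ of $K_X$ if $X=X'$, and of $0$ otherwise. Expanding the square, $\|\xi-\xi'\|^2$ is therefore negligibly far from $\|\xi\|^2-\sum_{|X|<k}\|K_X\xi\|^2=\Sigma$.

\medskip\noindent\textbf{Step III}: \emph{Estimate of $\Sigma$.} Let $T$ be a set of $p$ indices of the same parity, and let $Z_T$ be the ordered product of the $\Pi_l^\perp$ with $l\in T$. The operator $\sum_{X\supset T}K_X^*K_X$ is obtained from $\one$ by applying, for $l=m,\dots,1$, the contractions
\[
Y\mapsto\Pi_l^\perp Y\Pi_l^\perp\quad(l\in T)\,,\qquad Y\mapsto\Pi_lY\Pi_l+\Pi_l^\perp Y\Pi_l^\perp\quad(l\notin T)\,.
\]
A map of the second kind changes a product of at most $2p$ of our projections by at most $Cp\eta$. Removing these maps one at a time, starting with the innermost, gives
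\[ \sum_{X\supset T}\|K_X\xi\|^2\le\|Z_T\xi\|^2+Cmp\eta\,. \]
Let $l$ be the largest element of $T$ and $T'=T\setminus\{l\}$. For any vector $\chi$, Theorem \ref{Theo:Poincare} and the commutator bound give
\[
\|Z_T\chi\|^2\le C\sum_{i\in I_l}\|\hat q_iZ_{T'}\chi\|^2\le2C\sum_{i\in I_l}\|Z_{T'}\hat q_i\chi\|^2+CNp^2\eta^2\|\chi\|^2\,.
\]
Iterating $p$ times, $\|Z_T\xi\|^2\le C_1^p\sum_S\|\hat q_S\xi\|^2$ up to a negligible error. Here $S$ runs over the sets with one site in each block of $T$, and $C_1$ does not depend on $\Theta$ or $L$.

Blocks of the same parity are disjoint, so each $S$ occurs for at most two sets $T$. Moreover $\sum_{|S|=p}\|\hat q_S\xi\|^2\le\lambda^{-p}$. On the other hand, every $X$ with $|X|\ge k$ contains at least $\binom{\Theta p}{p}\ge\Theta^p$ sets $T$. Summing over $T$, we find up to a negligible error
\[ \Sigma\le2\Big(\frac{C_1}{\lambda\Theta}\Big)^p\,. \]

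Choose $\Theta=\lceil eC_1/\lambda\rceil$, so that the right-hand side is at most $2N^{-8}$. Since $k=O(\log N)$, we can then choose $L=O(\log^2N)$ so that all the negligible errors add up to at most $N^{-8}$. The lemma follows with $s=3Lk$.
\end{proof}

A polynomially small error is not yet enough, since it will be tested against an exponentially large density. The next result multiplies the errors while only adding the sizes of the supports.

\begin{Theo}\label{Theo:amplification}
For every integer $k\ge1$, every operator $v$ can be written as $v=v'+v''$ with
\[ \|v'\|_\rho\le N^{-k}\,\|v\|_{\rho,\lambda}\,,\qquad\|v''\|\le e^{Ck\log^4N}\,\|v\|_{\rho,\lambda}\,. \]
\end{Theo}

\begin{proof}
Let $s$ be as in Lemma \ref{Lemm:Jackson}. For an interval $I$, let $\cP_I$ be the projection of the operators on $I$ onto $\cV_s$ that is orthogonal for the norm $\|W_I\cdot\|$. We extend it by the identity on the other sites, and put $\cP_\emptyset=\one$. For $a<j$ define
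\[ O_{a,j}=\cP_{(a,j-1]}-\cP_{(a,j]}=(\one-\cP_{(a,j]})-(\one-\cP_{(a,j-1]})\,. \]
This map acts on the operators on $(a,j]$, and its range is contained in $\cV_{s+1}$. Apply Lemma \ref{Lemm:Jackson} to each of the last two terms, using \eqref{equa:cut} to detach the site $j$ in the second one. We get
\begin{equation}\label{equa:O}
\|W_{(a,j]}O_{a,j}w\|\le2\cG^2N^{-3}\,|w|_{(a,j]}\,.
\end{equation}

On the interval $(a,n]$ we have the telescopic identity $\one=\cP_{(a,n]}+\sum_{j>a}O_{a,j}$. We use it with $a=0$. In the term $O_{0,j}$ we use it again on the remaining interval $(j,n]$, and so on, $k$ times. The terms that end with a projection $\cP$ have range in $\cV_{k(s+1)}$, and we let $v''$ be their sum applied to $v$. What remains is
\[
v'=\sum_{0<j_1<\dots<j_k\le n}\big(O_{0,j_1}\otimes O_{j_1,j_2}\otimes\dots\otimes O_{j_{k-1},j_k}\otimes\one\big)\,v\,.
\]
For each summand, delete the Hamiltonian terms across the $k$ cuts. Both $\|W\cdot\|$ and $|\cdot|_{[1,n]}$ change by a factor at most $\cG^k$, and both become tensor products of Hilbert norms. The bounds \eqref{equa:O} then multiply, and
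\[ \|Wv'\|\le n^k\,\cG^{2k}\,(2\cG^2N^{-3})^k\,|v|_{[1,n]}\le N^{-k}\,|v|_{[1,n]} \]
provided $N_0\ge2\cG^4$. Finally $\|v''\|_\rho\le2\|v\|_{\rho,\lambda}$, and Lemma \ref{Lemm:Nikolskii} bounds $\|v''\|$.
\end{proof}

We conclude with an iteration of Nash type, compare \cite{DiSa96}.

\begin{proof}[Proof of Theorem \ref{Theo:main}.(ii)]
For $t\ge1$ let $u_t=d\nu_t/d\pi_t$ and $a_t=\log\|u_t\|_{L^2(\pi_t)}$. The sequence $a_t$ is non-increasing. Since $u_1\le\|\rho^{-1}\|\le(de^{2\beta})^n$, we have $a_1\le Cn$.

Let $\|f\|_{L^2(\pi_{t+1})}=1$. By Theorems \ref{Theo:smoothing} and \ref{Theo:amplification}, $P_{t+1}f=\cM v'+\cM v''$. The first summand has $L^2(\pi_t)$ norm at most $N^{-k}$, and the second is bounded by $e^{C_2k\log^4N}$, with $C_2\ge1$. Integrating against the probability measure $\nu_t=u_t\pi_t$ and taking the supremum over $f$,
\[ e^{a_{t+1}}\le N^{-k}e^{a_t}+e^{C_2k\log^4N}\qquad(k\ge1)\,. \]
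As long as $a_t\ge2C_2\log^4N$, take $k=\lfloor a_t/(2C_2\log^4N)\rfloor$. The second term is then at most $e^{a_t/2}$, which does not exceed the first. For $N\ge4$ it follows that
\[
a_{t+1}\le a_t-k\log N+\log2\le\Big(1-\frac1{8C_2\log^3N}\Big)a_t\,.
\]
Hence $a_{t_0}\le2C_2\log^4N$ for some $t_0\le C\log^4N$. The adjoint form of (i) gives
\[ \|u_t-1\|_{L^2(\pi_t)}\le e^{a_{t_0}-\gamma(t-t_0)}\qquad(t\ge t_0)\,. \]
This proves (ii) after halving $\gamma$.
\end{proof}

\section{Local observables}\label{sec:local}

We now compare the chain with its restriction to a window, as is done for stochastic Ising models in \cite{HoSt89}. For a bounded function $g$ of product unit vectors, let $\osc_jg$ be the largest change of $g$ when only $x_j$ is modified. Given a site $c$ and $R\ge0$, let $H'$ be the sum of the terms of $H$ inside $\Lambda(c,R)$. Let $\phi_x'$ and $P_t'$ be the corresponding states and kernels.

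\begin{Lemm}\label{Lemm:influence}
For every bounded measurable $g$ and all $i,t$,
\[
\osc_i(P_tg)\le C\sum_je^{-\mu|i-j|}\osc_jg\,,\qquad\|P_tg-P_t'g\|_\infty\le C\sum_je^{-\mu(R-|j-c|)_+}\osc_jg\,.
\]
\end{Lemm}

\begin{proof}
If a function depends only on the sites in $S$, then its image under $\cJ_t$ lies in $\cA_S$, with norm at most the supremum of its modulus. Fix a reference product vector, and freeze the coordinates of $g$ to it in order of increasing distance from $i$. This writes $g$ as a constant plus $\sum_{s\ge0}g_s$, where $g_s$ depends only on the sites at distance at least $s$ from $i$ and $\|g_s\|_\infty\le\sum_{|j-i|=s}\osc_jg$. Corollary \ref{Coro:locality}.(ii) gives the first bound.

For the second, freeze in order of decreasing distance from $c$. Now $g_s$ depends only on $\Lambda(c,s)$ and $\|g_s\|_\infty\le\sum_{|j-c|=s}\osc_jg$, so Corollary \ref{Coro:locality}.(i) applies.
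\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:main}.(iii)]
Assume $\|A\|=1$ and $A\in\cA_{\Lambda(c,\ell)}$. Take $R=\ell+Vt$, with an integer $V$ to be fixed. Put
\[ f(x)=\langle\phi_x,A\phi_x\rangle\,,\qquad f'(x)=\langle\phi_x',A\phi_x'\rangle\,,\qquad P_{s,t}=P_{s+1}\cdots P_t\,, \]
and let $w_j=e^{-\mu(|j-c|-\ell)_+/2}$. By Corollary \ref{Coro:locality}, $\|f-f'\|_\infty\le Ce^{-\mu Vt}$ and $\osc_jf\le Cw_j$. Since $\sum_je^{-\mu|i-j|}w_j\le Cw_i$, Lemma \ref{Lemm:influence} gives $\osc_j(P_{s,t}f)\le C^{t+1}w_j$ for $0\le s\le t$.

For any $u\ge0$, the sum $(R-u)_++(u-\ell)_+$ is at least $\max\{Vt,|u-R|\}$. The second bound of the lemma therefore yields
\[ \|(P_s-P_s')P_{s,t}f\|_\infty\le C^{t+2}e^{-\mu Vt/4}\,. \]
We insert these estimates in the identity
\[ P_{0,t}f-P_{0,t}'f'=P_{0,t}'(f-f')+\sum_{s=1}^tP_{0,s-1}'(P_s-P_s')P_{s,t}f\,. \]
For $V$ large enough, this gives $\|P_{0,t}f-P_{0,t}'f'\|_\infty\le Ce^{-t}$.

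The function $f'$ depends only on the sites in $\Lambda(c,R)$, and the primed process restricted to these sites is a METTS chain of length at most $2R+1$. By (ii), $P_{0,t}'f'$ is uniformly within $\exp(C\log^4(2R+3)-\gamma t)$ of a constant. The same then holds for $P_{0,t}f$, with the additional error $Ce^{-t}$. The mean of $P_{0,t}f$ under $\pi_0$ is $\pi_t(f)=\Tr(\rho A)$, which identifies the constant up to the same error. Finally,
\[ \log^4(2R+3)\le C\log^4(\ell+2)+C\log^4(t+2)\,, \]
and the last term is absorbed by decreasing $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Coro:cost}]
Let $\|A\|=1$ and $\bar f(x)=\langle\phi_x,A\phi_x\rangle-\Tr(\rho A)$. For $s\le t$, condition on $X_s$ and apply (iii) to the scheme started at time $s$. This gives
\[
\big|\EE\,\overline{\bar f(X_s)}\,\bar f(X_t)\big|\le\min\big\{4,\ 2\exp(C\log^4(\ell+2)-\gamma(t-s))\big\}\,.
\]
Summing over $s$ and $t$ proves the first claim.

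For the second, $T=O(\log^4(n+2)+\log(1/\epsilon))$ steps suffice by (ii). In each step replace $e^{-\beta H/2}$ by the circuit of Proposition \ref{Prop:circuit}, with relative error $\epsilon/(CT)$. This changes every $\phi_x$ in norm, and every transition in total variation, by $O(\epsilon/(CT))$. Since $\varepsilon_r$ decays superexponentially, we can take $r=o(\log(n/\epsilon))$. The circuit maps a product state to a matrix product state of bond dimension $d^{O(r)}$, which can be computed and measured site by site with $n\,d^{O(r)}$ operations.
\end{proof}

\section{Conclusion and final remarks}

We have shown that in 1D the METTS algorithm has a bounded autocorrelation time, a bounded warm-up time for local observables and a polylogarithmic mixing time. This holds at every positive temperature, for random and for alternating bases.

For schemes that alternate between two product bases, our hypothesis cannot be removed. If the two bases at some site share a non-scalar diagonal matrix, this matrix is conserved when $H=0$, and the chain is reducible. Thus two bases of $\mathbb{C}^d$, used at every site, give rapid mixing for all spin chains and all temperatures if and only if they give an ergodic chain for one free spin.

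The dependence on $n$ and the exponential rates in $t$ in (i) and (iii) are of the best possible form. In (ii) some growth with $n$ is necessary. Indeed, for $H=0$ and qubits measured alternately along two axes at an angle $\theta\in(0,\pi/2)$, the spins are independent and retain a bias of order $\cos^t\theta$. They therefore need order $\log n$ steps to mix. We do not know whether $\log^4n$ can always be replaced by $\log n$. The logarithmic Sobolev inequality of \cite{CDL26} might serve as a substitute for Section \ref{sec:mixing} in this respect.

We have not tracked the dependence of the constants on $\beta$. It enters through $\cG$, and it is far worse than what is observed in simulations. Our results also leave open higher dimensions, and the variants of the algorithm that remain inside a symmetry sector \cite{BiBa17}, whose bases are not admissible.

\end{document}
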